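\documentclass[10pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A nearly optimal bound on ordered Ramsey numbers\\ of graphs with $m$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Morawski, Sudakov and Wigderson asked whether every ordered graph with $m$ edges and no isolated vertices has ordered Ramsey number $2^{O(\sqrt m)}$, and proved this up to a factor of $(\log\log m)^{3/2}$ in the exponent. We reduce this factor to $2^{O(\log^* m)}$, which grows more slowly than any fixed iterate of the logarithm. The same bound follows for oriented Ramsey numbers of acyclic digraphs with $m$ edges. We do not remove the factor in general, but we do so for graphs of interval chromatic number two.
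\end{abstract}

\section{Introduction}

The Ramsey number $r(H)$ of a graph $H$ is the least $N$ for which every red-blue coloring of the edges of $K_N$ has a monochromatic copy of $H$. By classical results of Erd\H{o}s and Szekeres~\cite{ES} and Erd\H{o}s~\cite{E47}, we have $r(K_n)=2^{\Theta(n)}$, so a clique with $m$ edges has Ramsey number $2^{\Theta(\sqrt m)}$. Erd\H{o}s~\cite{E84} conjectured that no graph with $m$ edges does substantially worse, that is, $r(H)\le 2^{O(\sqrt m)}$ whenever $H$ has $m$ edges and no isolated vertices. Alon, Krivelevich and Sudakov~\cite{AKS} confirmed this for bipartite graphs, and Sudakov~\cite{S} proved it in general. Very recently, Dragani\'c and Sudakov~\cite{DS} found a new proof, which works for any fixed number of colors.

Our subject is the ordered version of this problem. An \emph{ordered graph} is a graph with a linear order on its vertices, and copies of an ordered graph are required to respect that order. The \emph{ordered Ramsey number} $r_<(H)$ is the least $N$ for which every red-blue coloring of the complete ordered graph on $N$ vertices has a monochromatic copy of $H$. These numbers were first studied systematically by Conlon, Fox, Lee and Sudakov~\cite{CFLS} and by Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK}; see~\cite{BG,GL} for recent work. The order can make a great difference: even a matching may have a superpolynomial ordered Ramsey number~\cite{BCKK,CFLS}. Nevertheless, Brada\v{c}, Morawski, Sudakov and Wigderson~\cite{BMSW} expect the bound conjectured by Erd\H{o}s to survive.

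\begin{question}[\cite{BMSW}]\label{q:main}
Is $r_<(H)\le 2^{O(\sqrt m)}$ for all ordered graphs $H$ with $m$ edges and no isolated vertices?
\end{question}

They proved that $r_<(H)\le e^{10^9\sqrt m(\log\log m)^{3/2}}$, and to our knowledge this has remained the best bound. Our main result replaces the factor $(\log\log m)^{3/2}$ by one that depends only on $\log^* m$, the number of times the logarithm must be applied to $m$ to reach a value of at most $1$.

\begin{theorem}\label{thm:main}
Every ordered graph $H$ with $m$ edges and no isolated vertices satisfies
\[
r_<(H)\le \exp\left(100^{\log^* m+2}\sqrt m\right).
\]
\end{theorem}

Thus $\log r_<(H)=o(\sqrt m\,\log\log\cdots\log m)$ for any fixed number of logarithms. Since $\log^* m$ is unbounded, this still falls short of answering Question~\ref{q:main}.

We prove an off-diagonal form of Theorem~\ref{thm:main}, stated as Theorem~\ref{thm:off} below, which also applies to digraphs. The \emph{oriented Ramsey number} $\vec r(D)$ of an acyclic digraph $D$ is the least $N$ such that $D$ appears in every $N$-vertex tournament. Order the vertices of a tournament arbitrarily, and color its forward edges red and its backward edges blue. As noted by Fox, He and Wigderson~\cite{FHW}, this shows that $\vec r(D)$ is at most the ordered Ramsey number of a topological ordering of $D$ versus the reverse ordering. We therefore also improve the bound of~\cite{BMSW} for digraphs.

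\begin{corollary}
Every acyclic digraph $D$ with $m$ edges and no isolated vertices satisfies
\[
\vec r(D)\le \exp\left(100^{\log^* m+2}\sqrt m\right).
\]
\end{corollary}

An ordered graph has \emph{interval chromatic number two} if it has an edge and its vertex set splits into two independent intervals. These graphs are the ordered counterparts of bipartite graphs. For them we answer Question~\ref{q:main}, obtaining an ordered analogue of the theorem of Alon, Krivelevich and Sudakov.

\begin{theorem}\label{thm:bip}
If $H$ is an ordered graph of interval chromatic number two with $m$ edges and no isolated vertices, then
\[
r_<(H)\le e^{400\sqrt m}.
\]
\end{theorem}

This is optimal up to the constant in the exponent, as a random coloring shows that $r(K_{a,a})\ge 2^{\Omega(a)}$.

\medskip
Section~\ref{sec:main} contains the off-diagonal statement, an outline of the argument, and the proof. In Section~\ref{sec:bip} we derive Theorem~\ref{thm:bip} from the same lemmas.

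\paragraph{Notation and terminology:}
We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $H[F]$ for the ordered subgraph induced by $F$. For vertex sets $A,B$ in an ordered graph $G$, the notation $A<B$ means that all of $A$ precedes all of $B$. In that case $d_G(A,B)$ is the fraction of pairs in $A\times B$ that are edges of $G$. Logarithms are natural unless a base is shown. We put $L_0=1$ and $L_{j+1}=e^{L_j}$, so that $\log^* x$ is the least $j\ge0$ with $x\le L_j$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $r_<(H_1,H_2)$ be the least $N$ for which every red-blue coloring of the complete ordered graph on $N$ vertices has a red $H_1$ or a blue $H_2$. Theorem~\ref{thm:main} is the case $H_1=H_2$ of the following result.

\begin{theorem}\label{thm:off}
Let $H_1$ and $H_2$ be ordered graphs with no isolated vertices, having $m_1$ and $m_2$ edges respectively, where $1\le m_1\le m_2$. Then
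\[
r_<(H_1,H_2)\le \exp\left(100^{\log^* m_1+2}(m_1m_2)^{1/4}\right).
\]
\end{theorem}

\subsection{Proof outline}

The argument of~\cite{BMSW} finds sets $A<B$ between which one color has density $1-O(1/m)$. It then embeds the left half of $H$ in $A$ and the right half in $B$ by induction. We keep this halving step. The loss in~\cite{BMSW} is incurred in finding such a dense pair, and our first observation is that a much weaker pair often suffices.

Suppose that $H$ has $m$ edges and $L\sqrt m$ vertices, and recall that we can afford to shrink vertex sets by a factor of $e^{O(\sqrt m)}$. If one color has density $1-1/L$ between $A$ and $B$, then dependent random choice lets us embed the left half of $H$ in $A$ while its entire image keeps a large common neighborhood in $B$. So such a pair is enough for the halving step. If there is no such pair, then both colors have density at least $1/L$ between any two large sets. In this case vertices of degree at most $\sqrt m/\log L$ can be embedded greedily, since $L^{\sqrt m/\log L}=e^{\sqrt m}$. Only $O(\sqrt m\log L)$ vertices have larger degree. We are thus left with the same problem, with $L$ replaced by roughly $\log L$, and after about $\log^* m$ rounds nothing remains.

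For this recursion to work, a copy of the high-degree part of $H$ must leave room for the other vertices in the correct positions. In~\cite{BMSW} this is achieved by a \emph{skeleton}, a monochromatic clique joined completely to large sets lying between its consecutive vertices. A skeleton is found by a pigeonhole argument which discards the positions where there is too little room, and this is possible because every subset of a clique is a clique. Our high-degree part has too many vertices to be placed on a clique, so we cannot discard positions. Instead, we strengthen the induction hypothesis. We ask for a strategy that builds the copy, together with a large set in each gap, against an opponent who may forbid many vertices at every step. The power to forbid vertices is what lets us carry out both steps above.

In each round the halving steps contribute a geometric series whose first term is the cost of the next round. Each round therefore multiplies the exponent by a constant, and this is the source of the factor $2^{O(\log^* m)}$.

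We define the game in Subsection~\ref{sub:game}. The halving step is in Subsection~\ref{sub:glue}, the greedy step is in Subsection~\ref{sub:greedy}, and the induction is in Subsection~\ref{sub:together}.

\subsection{Flexible sets}\label{sub:game}

\begin{definition}\label{def:game}
Let $G$ be an ordered graph, let $X\subseteq V(G)$, and let $s\ge1$ be real. Let $H$ be an ordered graph with vertices $v_1<\dots<v_n$, where $n\ge0$. In the \emph{$(H,s)$-game on $X$}, Builder chooses vertices $x_1,\dots,x_n\in X$ and sets $V_0,\dots,V_n\subseteq X$, called \emph{gaps}. He chooses these objects one at a time, in any order he likes, which may depend on the play so far. There are two rules.
\begin{enumerate}[label=\alph*)]
\item When Builder announces that he will next choose $x_i$, Spoiler forbids at most $s$ vertices for this move, and $x_i$ must avoid them.
\item\label{rule:gap} Each gap has size at least $s$ and is completely joined in $G$ to those vertices $x_i$ that were chosen \emph{earlier in the game}.
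\end{enumerate}
Builder wins if he chooses all the objects so that
\[
V_0<\{x_1\}<V_1<\dots<\{x_n\}<V_n
\]
and $x_ix_j\in E(G)$ whenever $v_iv_j\in E(H)$. If he has a winning strategy, we say that $X$ is \emph{$(H,s)$-flexible in $G$}.
\end{definition}

An $(H,s)$-flexible set contains a copy of $H$. Flexibility is preserved if we enlarge $X$ or replace $s$ by a smaller number that is at least $1$. Note that a gap need not be joined to vertices chosen after it. This makes graphs without edges easy to handle.

\begin{lemma}\label{lem:empty}
If $H$ has $n\ge 0$ vertices and no edges, then every set of at least $(4n+2)s$ vertices is $(H,s)$-flexible.
\end{lemma}
\begin{proof}
Split the set into $2n+1$ consecutive parts, each of size at least $\lfloor 2s\rfloor>s$. Builder first declares the odd-numbered parts to be the gaps. He then picks a vertex that is not forbidden from each even-numbered part.
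\end{proof}

\subsection{Gluing across a dense pair}\label{sub:glue}

The next lemma combines strategies for the two halves of a graph. Its proof uses dependent random choice (see~\cite{FS11}). The device of keeping the number of bad completions of a sequence small goes back to Fox and Sudakov~\cite{FS09} and is also used in~\cite{DS}.

\begin{lemma}\label{lem:glue}
Let $n$ be a positive integer, let $0<c\le 1/2$, and let $R,s\ge1$. Let $H$ be an ordered graph on at most $n$ vertices, split into an initial and a final interval which induce $H'$ and $H''$ respectively. Suppose that $A<B$ are vertex sets in an ordered graph $G$ with
\[
d_G(A,B)\ge 1-c\qquad\text{and}\qquad |A|,|B|\ge (4R)^{20/19}e^{40cn}s.
\]
Suppose also that every subset of $A$ of size at least $2Rs$ is $(H',2s)$-flexible, and every subset of $B$ of size at least $Rs$ is $(H'',s)$-flexible. Then $A\cup B$ is $(H,s)$-flexible.
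\end{lemma}
\begin{proof}
By averaging, we may shrink the larger of the two sets and assume that $|A|=|B|=Qs$, where $Q\ge(4R)^{20/19}e^{40cn}$. Put $\ell=v(H')$ and $T=20n$. Call a sequence in $A^\ell$ \emph{poor} if its entries have fewer than $Rs$ common neighbors in $B$.

Pick $T$ vertices of $B$ independently and uniformly at random, and let $A'$ be their common neighborhood in $A$. Let $Z$ be the number of poor sequences in $(A')^\ell$. By convexity, $\mathbb E|A'|\ge(1-c)^T|A|$. A given poor sequence lies in $(A')^\ell$ with probability at most $(R/Q)^T$. Since $\ell\le T/20$, we get
\[
\mathbb E Z\le (Qs)^\ell(R/Q)^T\le s^\ell\left(RQ^{-19/20}\right)^T\le s^\ell4^{-T}.
\]
Using $c\le1/2$ and $1-c\ge e^{-2c}$, it follows that
\[
\mathbb E\left[|A'|-|A|s^{-\ell}Z\right]\ge\left((1-c)^T-4^{-T}\right)|A|\ge\tfrac12(1-c)^T|A|\ge\tfrac12e^{-40cn}Qs\ge2Rs.
\]
Fix an outcome with $|A'|-|A|s^{-\ell}Z\ge 2Rs$. Then $|A'|\ge2Rs$, and $Z<s^\ell$ because $|A'|\le|A|$.

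For $0\le i\le\ell$, call a sequence in $(A')^i$ \emph{safe} if it is an initial segment of fewer than $s^{\ell-i}$ poor sequences in $(A')^\ell$. The empty sequence is safe, and a safe sequence of length $\ell$ is not poor. Suppose that a safe sequence of length $i<\ell$ has $p$ extensions by one vertex which are not safe. Then $ps^{\ell-i-1}<s^{\ell-i}$, so $p<s$.

Builder begins by following a winning strategy for the $(H',2s)$-game on $A'$. He lists the vertices he picks in the order in which he picks them. At each such move he treats as forbidden both the vertices named by Spoiler and the vertices that would make his list unsafe. These number at most $2s$ in total, so the strategy applies and the list stays safe. At the end, the $\ell$ chosen vertices have a common neighborhood $B'\subseteq B$ of size at least $Rs$.

Builder now follows a winning strategy for the $(H'',s)$-game on $B'$. He ignores the leftmost gap of this game, as the gap $V_\ell$ has already been chosen. All of $B'$ is joined to the first $\ell$ vertices, so rule~\ref{rule:gap} is respected and all edges between the two intervals are present. Since $A'<B'$, the order is correct, and Builder wins.
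\end{proof}

When splitting a graph we need to keep track of both its edges and its vertices. For $\delta>0$, define its \emph{weight} to be
\[
w_\delta(H)=e(H)+\delta\, v(H).
\]

\begin{lemma}\label{lem:split}
If $v(H)\ge2$ and $w_\delta(H)\le M$, then $V(H)$ splits into two nonempty intervals, each inducing a graph of weight at most $2M/3$.
\end{lemma}
\begin{proof}
Let the vertices be $v_1<\dots<v_n$. A single vertex has weight $\delta\le M/2$, so there is a largest $\ell\in\{1,\dots,n-1\}$ for which $v_1,\dots,v_\ell$ induce a graph of weight at most $2M/3$. If $\ell=n-1$, we are done. Otherwise $n\ge3$, so $\delta\le M/3$. The graphs induced by $v_1,\dots,v_{\ell+1}$ and by $v_{\ell+1},\dots,v_n$ share one vertex and no edges, so their weights sum to at most $M+\delta$. The first has weight more than $2M/3$. Hence the second has weight less than $M/3+\delta\le2M/3$.
\end{proof}

\subsection{Adding vertices of low degree}\label{sub:greedy}

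We say that a vertex set $X$ is \emph{$(c,t)$-dense in $G$} if $d_G(A,B)\ge c$ for all subsets $A<B$ of $X$ with $|A|,|B|\ge t$. The following lemma adapts the greedy embedding method of Erd\H{o}s and Hajnal~\cite{EH} and Graham, R\"odl and Ruci\'nski~\cite{GRR} to our game. Ordered versions of this method appear in~\cite{BMSW,CFLS}.

\begin{lemma}\label{lem:greedy}
Let $n$ be a positive integer, let $0<c<1$ and $\Delta\ge0$, and let $t\ge s\ge1$. Let $H$ be an ordered graph on at most $n$ vertices, and let $F\subseteq V(H)$ contain every vertex of degree greater than $\Delta$. Put $s'=20n^2c^{-\Delta}t$. If $X$ is $(c,t)$-dense and $(H[F],s')$-flexible in $G$, then $X$ is $(H,s)$-flexible in $G$.
\end{lemma}
\begin{proof}
Given $Y\subseteq X$ with $|Y|\ge t$, call a vertex $x\in X$ \emph{bad for $Y$} if it lies to the left or to the right of all of $Y$ and has fewer than $c|Y|$ neighbors in $Y$. As $X$ is $(c,t)$-dense, there are fewer than $t$ bad vertices on each side of $Y$.

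Builder first follows a winning strategy for the $(H[F],s')$-game on $X$, which we call the auxiliary game. During this phase each vertex $v\notin F$ receives a set $Y_v$ of candidates. We maintain two properties until $v$ is embedded. First, $Y_v$ is completely joined to the images of the embedded neighbors of $v$. Second,
\begin{equation}\label{eq:cand}
|Y_v|\ge 5n\,c^{\,i-\Delta}\,t,\quad\text{where $i$ is the number of embedded neighbors of $v$.}
\end{equation}
Since $i\le\Delta$, this gives $|Y_v|\ge5nt$ throughout.

Suppose that the auxiliary strategy chooses a gap. This gap corresponds to a maximal run of $p\ge0$ consecutive vertices of $H$ outside $F$. Builder cuts it into $2p+1\le3n$ consecutive parts, each of size at least $\lfloor s'/(3n)\rfloor\ge5nc^{-\Delta}t$. He immediately declares the odd-numbered parts to be the corresponding gaps of the real game. The even-numbered parts become the candidate sets of the $p$ vertices, in order. By rule~\ref{rule:gap} of the auxiliary game, all these parts are joined to all vertices chosen so far. So the moves are legal, and the new candidate sets have both required properties.

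Suppose instead that the auxiliary strategy is about to choose the image of some $u\in F$. Builder announces $u$ in the real game. He then excludes the vertices forbidden by Spoiler, together with all vertices that are bad for the current candidate set of some unembedded neighbor of $u$. At most $s+2nt\le3nt\le s'$ vertices are excluded, so the auxiliary strategy supplies an image $x$ avoiding them. Because that strategy is winning, $x$ lies to the left or to the right of each auxiliary gap chosen so far, and hence of each candidate set. Therefore $x$ has at least $c|Y_v|$ neighbors in $Y_v$ for every neighbor $v$ of $u$ that already has a candidate set. Replacing each such $Y_v$ by the neighborhood of $x$ in it preserves both properties.

When the auxiliary game ends, $F$ is embedded, all real gaps have been declared, and each vertex outside $F$ has a candidate set in the correct position. Builder now embeds these vertices one at a time. For such a vertex $u$ he excludes at most $3nt$ vertices exactly as before, and picks one of the remaining vertices of $Y_u$, which exists by~\eqref{eq:cand}. This vertex lies to the left or to the right of every other candidate set, so he can update the candidate sets as before. In the end all edges of $H$ are present and the order is correct.
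\end{proof}

\subsection{Putting things together}\label{sub:together}

We can now state and prove the induction hypothesis. The index $j$ counts the rounds described in the outline. Put $C_j=1000\cdot100^j$.

\begin{lemma}\label{lem:induction}
Let $j\ge0$ be an integer, and let $M_1,M_2,\delta,s\ge1$ be reals with
\[
\delta\ge\sqrt{\min\{M_1,M_2\}}\,/L_j.
\]
Let $H_1,H_2$ be ordered graphs with $w_\delta(H_i)\le M_i$ for $i=1,2$. Suppose that the edges of the complete ordered graph on a set $X$ are partitioned into $G_1$ and $G_2$, where
\[
|X|\ge s\exp\left(C_j(M_1M_2)^{1/4}\right).
\]
Then $X$ is $(H_i,s)$-flexible in $G_i$ for some $i\in\{1,2\}$.
\end{lemma}
\begin{proof}
We use induction on $j$ and, for fixed $j$, on $v(H_1)+v(H_2)$. If some $H_i$ has at most one vertex, then Lemma~\ref{lem:empty} applies. So assume that both graphs have at least two vertices, which implies $M_1,M_2\ge2$. By symmetry, assume that $M_1\le M_2$. Define
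\[
k=\sqrt{M_1},\qquad \kappa=(M_2/M_1)^{1/4},\qquad u=k\kappa=(M_1M_2)^{1/4},\qquad n=\max\{v(H_1),v(H_2)\}.
\]
With the convention $L_{-1}=1$, let
\[
c=\frac1{2\kappa^3L_j},\qquad \Delta=\frac{2k}{L_{j-1}},\qquad t=s\,e^{0.98C_ju}.
\]
If $j\ge1$ and $\Delta<1$, then $\delta\ge1>k/L_{j-1}$, and the statement for $j-1$ applies directly. We may therefore assume that $\Delta\ge1$, which is automatic when $j=0$.

We record three estimates. Since $n\le M_2/\delta\le M_2L_j/k=u\kappa^3L_j$ and $n\le M_2\le u^4$, we have
\begin{equation}\label{eq:n}
cn\le u/2\qquad\text{and}\qquad \log n\le4\log u\le2u.
\end{equation}
Since $\log L_j\le L_{j-1}$, $L_{j-1}\ge1$ and $\log\kappa\le\kappa-1$, we also have
\begin{equation}\label{eq:Delta}
\Delta\log(1/c)=\frac{2k}{L_{j-1}}\left(\log2+3\log\kappa+\log L_j\right)\le2k(2+3\log\kappa)\le6u.
\end{equation}

\medskip
\noindent\emph{Case 1: $X$ is not $(c,t)$-dense in one of the colors.}
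Then for some $i\in\{1,2\}$ there are subsets $A<B$ of $X$ with $|A|,|B|\ge t$ and $d_{G_i}(A,B)\ge1-c$. By Lemma~\ref{lem:split}, we can split $H_i$ into nonempty intervals inducing graphs $H'$ and $H''$ of weight at most $2M_i/3$. Put $R=e^{0.91C_ju}$, and note that $(2/3)^{1/4}<0.91$.

Let $J\in\{H',H''\}$ and $\sigma\in\{s,2s\}$. We apply the induction hypothesis with the same $j$ and $\delta$, but with $H_i$, $M_i$ and $s$ replaced by $J$, $2M_i/3$ and $\sigma$. It shows that every subset of $X$ of size at least $R\sigma$ is $(J,\sigma)$-flexible in $G_i$ or $(H_{3-i},\sigma)$-flexible in $G_{3-i}$. If the second alternative ever occurs, then $X$ is $(H_{3-i},s)$-flexible in $G_{3-i}$ and we are done. Otherwise the flexibility assumptions of Lemma~\ref{lem:glue} hold in $G_i$. Its size assumption holds as well, since by~\eqref{eq:n} and $C_j\ge1000$,
\[
(4R)^{20/19}e^{40cn}\le\exp\left(1.5+0.958C_ju+20u\right)\le e^{0.98C_ju}=t/s.
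\]
Hence $A\cup B$, and therefore $X$, is $(H_i,s)$-flexible in $G_i$.

\medskip
\noindent\emph{Case 2: $X$ is $(c,t)$-dense in both colors.}
Let $F_i$ be the set of vertices of $H_i$ of degree greater than $\Delta$, and put $s'=20n^2c^{-\Delta}t$. By Lemma~\ref{lem:greedy}, it suffices to show that $X$ is $(H_i[F_i],s')$-flexible in $G_i$ for some $i$. By~\eqref{eq:n} and~\eqref{eq:Delta} we have $s'\le e^{13u}t$, so
\begin{equation}\label{eq:room}
|X|\ge s'\exp\left((0.02C_j-13)u\right).
\end{equation}

If $j=0$, then $v(H_1)\le M_1/\delta\le k<\Delta$, so $F_1$ is empty. By~\eqref{eq:room} we have $|X|\ge2s'$, and Lemma~\ref{lem:empty} finishes the proof.

If $j\ge1$, then $\Delta|F_i|\le2e(H_i)\le2M_i$, which gives $w_\Delta(H_i[F_i])\le3M_i$ for $i=1,2$. Moreover, $\Delta\ge1$ and $\Delta\ge\sqrt{3M_1}/L_{j-1}$. Finally, $0.02C_j-13=2C_{j-1}-13\ge\sqrt3\,C_{j-1}$, so~\eqref{eq:room} gives
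\[
|X|\ge s'\exp\left(C_{j-1}(3M_1\cdot3M_2)^{1/4}\right).
\]
The statement for $j-1$, applied to $H_1[F_1]$ and $H_2[F_2]$ with parameters $3M_1$, $3M_2$, $\Delta$ and $s'$, now gives the required conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Neither graph has isolated vertices, so $v(H_i)\le2m_i$ and $w_1(H_i)\le3m_i$. If $m_1=1$, then $r_<(H_1,H_2)\le v(H_2)\le2m_2$ and the bound is clear. Otherwise let $j=\log^*m_1$. Then $\sqrt{3m_1}\le L_j$: for $m_1\ge3$ this holds because $\sqrt{3m_1}\le m_1$, and for $m_1=2$ because $\sqrt6<e$. Lemma~\ref{lem:induction} with $\delta=s=1$ and $M_i=3m_i$ yields
\[
r_<(H_1,H_2)\le\left\lceil\exp\left(\sqrt3\,C_j(m_1m_2)^{1/4}\right)\right\rceil\le\exp\left(100^{j+2}(m_1m_2)^{1/4}\right).\qedhere
\]
\end{proof}

If $H$ has $n$ vertices, we may instead take $\delta=2m/n$ in Lemma~\ref{lem:induction}. This shows that $\log^*m$ can be replaced by $\log^*(n/\sqrt m)$ in Theorem~\ref{thm:main}.

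\section{Interval chromatic number two}\label{sec:bip}

In this section we prove Theorem~\ref{thm:bip}. When both halves of $H$ are independent, Lemma~\ref{lem:glue} can be applied with $R$ linear in $m$. This lets us pass from a dense pair to a much denser one at a cost that decreases rapidly with each step, as in the iteration of Sudakov~\cite{S}.

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $N=\lfloor e^{400\sqrt m}\rfloor$, and suppose that some red-blue coloring of the complete ordered graph on $N$ vertices has no monochromatic $H$. A \emph{$(c,t)$-pair} is a pair of sets $A<B$ of size at least $t$ between which one of the colors has density at least $1-c$. For $0<c\le1/2$, define
\[
\Lambda(c)=(40m)^4\exp\left(\sqrt{cm}\,\bigl(120+2\log(1/c)\bigr)\right).
\]

\begin{claim}\label{cl:square}
Let $0<c\le1/2$ and $t\ge1$. If there is a $(c,\Lambda(c)t)$-pair, then $c\ge1/m$ and there is a $(c^2,t)$-pair.
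\end{claim}
\begin{proof}
Let $(A,B)$ be the given pair, and let $G$ be a color class with $d_G(A,B)\ge1-c$. Put $\Delta=\sqrt{cm}$, and let $F$ be the set of vertices of $H$ of degree greater than $\Delta$. Then $|F|\le n_0$, where $n_0=\lceil2m/\Delta\rceil\le3m/\Delta$, and $40cn_0\le120\Delta$.

Put $R=10m$ and $s'=20(2m)^2c^{-2\Delta}t$. The graph $H[F]$ splits into two independent intervals, each with at most $2m$ vertices. By Lemma~\ref{lem:empty}, the flexibility assumptions of Lemma~\ref{lem:glue} therefore hold for $H[F]$ with parameters $R$ and $s'$. Since
\[
(4R)^{20/19}e^{40cn_0}s'\le(40m)^4e^{120\Delta}c^{-2\Delta}t=\Lambda(c)t,
\]
that lemma shows that $A\cup B$ is $(H[F],s')$-flexible in $G$.

If $c<1/m$, then $\Delta<1$ and $F=V(H)$, so $G$ contains $H$, a contradiction. Hence $c\ge 1/m$. If $A\cup B$ were $(c^2,t)$-dense in $G$, then Lemma~\ref{lem:greedy}, applied with $2m$, $c^2$ and $1$ in place of $n$, $c$ and $s$, would again give a copy of $H$ in $G$. So $A\cup B$ is not $(c^2,t)$-dense in $G$, and this gives a $(c^2,t)$-pair in the other color.
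\end{proof}

Let $c_i=2^{-2^i}$ for $i\ge0$, and let $r$ be the least index with $c_r<1/m$. Then $r+1\le\log_2(2m)\le4m^{1/4}$. We also have $\log(40m)\le6m^{1/4}$, $\sum_i\sqrt{c_i}<2$ and $\sum_i\sqrt{c_i}\log(1/c_i)<3$. Therefore
\[
\sum_{i=0}^r\log\Lambda(c_i)\le(96+240+6)\sqrt m\le\log\lfloor N/2\rfloor.
\]
The two halves of the vertex set form a $(c_0,\lfloor N/2\rfloor)$-pair, by taking the majority color between them. Applying Claim~\ref{cl:square} $r$ times, we obtain a $(c_r,\Lambda(c_r))$-pair. One more application gives $c_r\ge1/m$, contradicting the choice of $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{BCKK} M.~Balko, J.~Cibulka, K.~Kr\'al and J.~Kyn\v{c}l, Ramsey numbers of ordered graphs, \emph{Electron. J. Combin.} 27 (2020), P1.16.

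\bibitem{BG} M.~Balko and K.~Grinerov\'a, A general upper bound on multicolor ordered Ramsey numbers, arXiv:2609.28075 (2026).

\bibitem{BMSW} D.~Brada\v{c}, P.~Morawski, B.~Sudakov and Y.~Wigderson, Ordered Ramsey numbers of graphs with $m$ edges, \emph{Proc. Amer. Math. Soc.} 154 (2026), 927--942.

\bibitem{CFLS} D.~Conlon, J.~Fox, C.~Lee and B.~Sudakov, Ordered Ramsey numbers, \emph{J. Combin. Theory Ser. B} 122 (2017), 353--383.

\bibitem{DS} N.~Dragani\'c and B.~Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430 (2026).

\bibitem{E47} P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{E84} P.~Erd\H{o}s, On some problems in graph theory, combinatorial analysis and combinatorial number theory, in \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, Academic Press, 1984, 1--17.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989), 37--52.

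\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{FHW} J.~Fox, X.~He and Y.~Wigderson, Ramsey numbers of sparse digraphs, \emph{Israel J. Math.} 263 (2024), 1--48.

\bibitem{FS09} J.~Fox and B.~Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, \emph{Combinatorica} 29 (2009), 153--196.

\bibitem{FS11} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{GL} L.~Gishboliner and X.~Li, Upper bounds for ordered Ramsey numbers of forests and bounded-degree graphs, arXiv:2609.38828 (2026).

\bibitem{GRR} R.~L.~Graham, V.~R\"odl and A.~Ruci\'nski, On graphs with linear Ramsey numbers, \emph{J. Graph Theory} 35 (2000), 176--192.

\bibitem{S} B.~Sudakov, A conjecture of Erd\H{o}s on graph Ramsey numbers, \emph{Adv. Math.} 227 (2011), 601--609.

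\end{thebibliography}

\end{document}
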